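\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{main1}{Theorem~\ref{thm:general}}
\newtheorem*{main2}{Theorem~\ref{thm:two}}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title{On syllables and hyperbolicity of Lorenz knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K32, 20F36}
\keywords{Lorenz knots, Hyperbolic knots, Burau representation}

\begin{abstract}
A Lorenz knot is coded by a cyclic product of syllables $L^{a}R^{b}$.
We prove the conjecture of Gomes, Franco, and Silva that every non-trivial permutation of the syllables in the standard word of a torus knot gives a hyperbolic knot.
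More generally, we determine the geometric type for every word in two syllables with coprime multiplicities.
For an arbitrary Lorenz knot, we show that the winding number in a companion solid torus divides an integer obtained by counting runs in the word.
The proofs use the lowest terms of the trace of the Burau matrix of a minimal braid.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

A Lorenz knot is a periodic orbit on the Lorenz template.
It is determined by its itinerary, a cyclic word
\[
W = L^{a_{1}}R^{b_{1}} \cdots L^{a_{t}}R^{b_{t}} \qquad (a_{i}, b_{i} \geq 1)
\]
that is not a proper power.
We call $W$ a \emph{Lorenz word} and write $K_{W}$ for the knot.
The factors $L^{a_{i}}R^{b_{i}}$ are the \emph{syllables} of $W$, and the factors $L^{a_{i}}$ and $R^{b_{i}}$ are its \emph{runs}.
The number $t$ is the braid index of $K_{W}$ \cite{BW83, FW87}.
We always assume $t \geq 2$, and we do not distinguish a knot from its mirror image.

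Birman and Williams \cite{BW83} showed that all torus knots and certain cable knots are Lorenz knots.
Birman and Kofman \cite{BK09} identified Lorenz links with T-links, gave an algorithm recognizing the torus links among them, and asked when a Lorenz link is hyperbolic.
Answers for various families were obtained by Lee \cite{Lee18}, de Paiva \cite{dP21, dP22, dP24}, and de Paiva and Purcell \cite{dPP21, dPP23}.
These families are described by braid parameters, often with hypotheses on full twists.

Gomes, Franco, and Silva \cite{GFS14, GFS16} approached the question through words.
Suppose that $W$ consists of $p$ copies of a syllable $P$ and $t-p$ copies of another syllable $S$, where $\gcd(p,t)=1$.
We call $W$ \emph{balanced} if, after a cyclic permutation, the $i$-th syllable is $P$ exactly when the residue of $ip$ modulo $t$ lies in $\{0, \dots, p-1\}$.
The balanced word with $P = L^{k+1}R$ and $S = L^{k}R$ is the standard word of the torus knot $T(t, kt+p)$ \cite{BW83}.
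Gomes, Franco, and Silva conjectured from computations that every other cyclic arrangement of the same syllables gives a hyperbolic knot.
They proved this for some families, assuming a conjecture attributed to Morton that every satellite Lorenz knot is a cable of a Lorenz knot.
That assumption was later disproved in \cite{dPP21}.

In this paper, we prove the conjecture of Gomes, Franco, and Silva.
We first give a result on all Lorenz words.
Let $a = \min_{i} a_{i}$ and $b = \min_{i} b_{i}$.
An $L$-run is \emph{long} if its length exceeds $a$, and an $R$-run is \emph{long} if its length exceeds $b$.
Let $\ell$ and $r$ be the numbers of long $L$-runs and long $R$-runs.
Let $u$ be the number of long $L$-runs for which the next long run in the cyclic order is an $R$-run.
Thus $u \leq \min(\ell, r)$ and $1 \leq \max(\ell, r) < t$.

\begin{main1}
Let $W$ be a Lorenz word, and put
\[
g =
\begin{cases}
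\gcd(t, u, \min(\ell, r)) & \text{if } u < \min(\ell, r), \\
\gcd(t, \max(\ell, r)) & \text{if } u = \min(\ell, r).
\end{cases}
\]
\begin{itemize}
\item If $K_{W}$ is a satellite knot, its winding number in every companion solid torus is at least two and divides $g$.
\item If $K_{W}$ is a torus knot, then $u = \min(\ell, r)$ and $K_{W} = T(t,n)$ for $n = (a+b-1)t + \max(\ell, r)$.
\end{itemize}
\end{main1}

\begin{main2}
Let $W$ be a word in two distinct syllables with coprime positive multiplicities.
Then $K_{W}$ is a torus knot in the following cases, and it is hyperbolic in all other cases:
\begin{enumerate}
\item $t=2$;
\item one syllable is obtained from the other by adding one letter, and $W$ is balanced;
\item $W = L^{x}R^{y}(L^{x'}R^{y'})^{t-1}$ with $\max(x'-x,0) + \max(y'-y,0) \leq 1$.
\end{enumerate}
\end{main2}

The conjecture is the case of the syllables $L^{k}R$ and $L^{k+1}R$ (Corollary~\ref{cor:gfs}).
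Theorem~\ref{thm:general} also applies to words with many different syllables.
For example, $K_{W}$ is hyperbolic whenever $u=1$ and $\ell, r \geq 2$.
We do not classify all Lorenz knots, and the question of Birman and Kofman remains open in general.

In Section~\ref{section:braid}, we describe the minimal braid of a Lorenz word by a sorting procedure.
In Section~\ref{section:torus}, we compute the lowest terms of its Burau trace and prove Theorem~\ref{thm:general}.
In Section~\ref{section:two}, we prove Theorem~\ref{thm:two} and show that coprimality cannot be omitted.
Section~\ref{section:question} contains two questions.

\section{Braids of Lorenz words}
\label{section:braid}

We read braids in $B_{t}$ from left to right.
In the generator $\sigma_{k}$, the strand in position $k$ passes over the strand in position $k+1$.
Put $\delta_{d} = \sigma_{1} \cdots \sigma_{d-1}$, so that $\delta_{1} = 1$.
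The half twist is $\Delta = \delta_{t}\delta_{t-1} \cdots \delta_{2}$, and $\Delta^{2} = \delta_{t}^{t}$ is central.

We order the shifts of the periodic infinite word $WWW\cdots$ lexicographically with $L<R$.
For a shift $v$ that begins at a letter of an $L$-run other than its first letter, let $d(v)$ be the number of shifts smaller than $v$ that begin at the first letter of an $L$-run.
Let $X_{L}$ be the product of the braids $\delta_{d(v)}$ over all such $v$, in non-decreasing order of $d(v)$.
Define $X_{R}$ in the same way after exchanging the letters $L$ and $R$ in $W$.

\begin{thm}[{\cite[Section 5]{BW83}, see also \cite[Theorem 2]{BK09}}]
\label{thm:BW}
The knot $K_{W}$ is the closure of $\beta_{W} = \Delta^{2} X_{L} (\Delta X_{R} \Delta^{-1}) \in B_{t}$.
\end{thm}

We rewrite this braid.
Number the runs by $j \in \bbZ/2t\bbZ$, so that $L^{a_{i}}$ is the run $2i-1$ and $R^{b_{i}}$ is the run $2i$.
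Let $J_{1}$ and $J_{0}$ be the sets of odd and even indices.
The \emph{excesses} of the runs are $c_{2i-1} = a_{i}-a$ and $c_{2i} = b_{i}-b$.
For distinct $j, j' \in J_{\varepsilon}$, define recursively
\begin{equation}
\label{eq:order}
j \succ j' \iff c_{j} > c_{j'}, \ \text{ or } \ c_{j} = c_{j'} \text{ and } j'+1 \succ j+1.
\end{equation}
The recursion terminates because $W$ is not a proper power.
For odd indices, $j \succ j'$ means that the shift beginning with the run $j$ is smaller than the one beginning with the run $j'$.
For even indices, it means the same after exchanging the letters.
Let $\pos(j) \in \{1, \dots, t\}$ be the rank of $j$ in $J_{\varepsilon}$, where the largest element for $\succ$ has rank one.
We define
\[
h_{j} = c_{j}t + \pos(j+1), \qquad n_{\varepsilon}(\tau) = \#\{ j \in J_{\varepsilon} \mid h_{j} > \tau \}.
\]
The integers $h_{j}$ for $j \in J_{\varepsilon}$ are distinct modulo $t$, and $j \succ j'$ if and only if $h_{j} > h_{j'}$.

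Place a strand with the \emph{key} $h_{j}$ in position $\pos(j)$ for each $j \in J_{\varepsilon}$.
The keys decrease from left to right.
As long as the largest key $T$ exceeds $t$, replace it by $T-t$, and move its strand to the right over other strands until the keys decrease again.
A strand that has already been moved has both its initial and its current key greater than $T-t$, unless it is the strand being moved now.
Hence the strands passed are exactly the other strands whose initial keys exceed $T-t$, and the move is $\delta_{n_{\varepsilon}(T-t)}$.
Let $X_{\varepsilon}$ be the resulting braid.
The final key of the strand $j$ is $\pos(j+1)$.
Therefore $X_{\varepsilon}\Delta$ carries the position $\pos(j)$ to the position $\pos(j+1)$.

Let $j$ be odd, and let $v$ be the shift that begins with the last $k$ letters of the run $j$, where $1 \leq k < a + c_{j}$.
If $k<a$, then $d(v)=t$.
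If $k = a+m$ with $m \geq 0$, then $d(v) = n_{1}(mt + \pos(j+1))$.
Hence $X_{L} = X_{1}\Delta^{2(a-1)}$, and similarly $X_{R} = X_{0}\Delta^{2(b-1)}$.
We obtain
\begin{equation}
\label{eq:braid}
\beta_{W} = \Delta^{2(a+b-2)} (X_{1}\Delta)(X_{0}\Delta).
\end{equation}

The next lemma is the trivial stabilization of \cite{BK09} in this notation.

\begin{lem}
\label{lem:lengthen}
If $\pos(j)=1$, adding a letter to the run $j$ changes neither $\beta_{W}$ nor the ranks of the runs.
\end{lem}
\begin{proof}
The old orders satisfy \eqref{eq:order} for the new word.
The largest key increases by $t$, which only inserts the move $\delta_{1}$ at the beginning.
\end{proof}

The geometric type of $K_{W}$ can be read from $\beta_{W}$ by the following theorem of Ito and Kawamuro, which builds on \cite{Ito08}.

\begin{thm}[{\cite[Theorem 8.4]{IK12}, \cite[Theorem 5.3 and Lemma 5.4]{Ito24}}]
\label{thm:IK}
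Let $\beta = \Delta^{2}\gamma \in B_{t}$, where $\gamma$ is positive, and suppose that the closure $K$ of $\beta$ is a knot.
If $K$ is a torus knot, then $\beta$ is periodic.
If $K$ is a satellite knot, then every companion torus is isotopic to the suspension of an essential multicurve preserved by $\beta$.
\end{thm}

The hypothesis in the cited theorems is that the fractional Dehn twist coefficient of $\beta$ exceeds one.
It holds by the cited lemma, since $\gamma$ must contain every generator.

The permutation of $\beta$ is a $t$-cycle.
In the first case, the classification of periodic braids (see \cite{GM11}) therefore shows that $\beta$ is conjugate to $\delta_{t}^{n}$ with $\gcd(n,t)=1$.
In the second case, the multicurve bounds $t/d \geq 2$ disjoint disks that are permuted cyclically.
Each disk contains $d \geq 2$ punctures, and $d$ is the winding number.

We will test periodicity by linking numbers of strands.
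For $0<h<t$, put $s_{j} = (-1)^{j}\sgn(c_{j} - c_{j+2h})$.
Let $V(h)$ be the number of sign changes in the cyclic sequence $(s_{j})$ after its zeros are deleted.

\begin{lem}
\label{lem:linking}
If $\beta_{W}$ is conjugate to $\delta_{t}^{n}$, then for every $0<h<t$,
\[
\sum_{j \in \bbZ/2t\bbZ} \min(c_{j}, c_{j+2h}) + \frac{V(h)}{2} = n - (a+b-1)t.
\]
\end{lem}
\begin{proof}
In $X_{\varepsilon}$, the strand $j$ passes over the strand $j'$ once for each $0 \leq m < c_{j}$ with $h_{j'} > mt + \pos(j+1)$.
Suppose that $j \succ j'$.
Then the two strands cross $2\min(c_{j}, c_{j'})$ times, with one additional crossing exactly when $c_{j} \neq c_{j'}$ and $j+1 \succ j'+1$.
By \eqref{eq:order}, we have $i \succ i+2h$ if and only if the first non-zero term of $s_{i}, s_{i+1}, \dots$ equals $(-1)^{i}$.
Hence the strands $j$ and $j+2h$ have the additional crossing exactly when $s_{j}$ is non-zero and opposite to the next non-zero term.

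In $\beta_{W}^{t}$, the two strands starting at $\pos(1)$ and $\pos(1+2h)$ run through each pair $(j, j+2h)$ once.
By \eqref{eq:braid}, they cross
\[
2(a+b-1)t + 2\sum_{j} \min(c_{j}, c_{j+2h}) + V(h)
\]
times, always positively.
Since $\beta_{W}^{t} = \Delta^{2n}$, this number is $2n$.
\end{proof}

\section{Essential tori in Lorenz knot complements}
\label{section:torus}

In this section, we prove the following restriction on non-hyperbolic Lorenz knots.

\begin{thm}
\label{thm:general}
Let $W$ be a Lorenz word, and put
\[
g =
\begin{cases}
\gcd(t, u, \min(\ell, r)) & \text{if } u < \min(\ell, r), \\
\gcd(t, \max(\ell, r)) & \text{if } u = \min(\ell, r).
\end{cases}
\]
\begin{itemize}
\item If $K_{W}$ is a satellite knot, its winding number in every companion solid torus is at least two and divides $g$.
\item If $K_{W}$ is a torus knot, then $u = \min(\ell, r)$ and $K_{W} = T(t,n)$ for $n = (a+b-1)t + \max(\ell, r)$.
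\end{itemize}
\end{thm}

A non-trivial knot is a torus knot, a satellite knot, or a hyperbolic knot \cite{Thurston82}.
Hence we obtain the following criterion.

\begin{cor}
\label{cor:hyp}
If $u < \min(\ell, r)$ and $\gcd(t, u, \min(\ell, r)) = 1$, then $K_{W}$ is hyperbolic.
\end{cor}

The Burau representation is the right action of $B_{t}$ on $\bbZ[q^{\pm 1}]^{t}$ in which $\sigma_{k}$ replaces $(v_{k}, v_{k+1})$ by $((1-q)v_{k} + v_{k+1}, qv_{k})$.
It preserves the sum of the coordinates.
Let $\tr \beta$ denote the trace of $\beta$ on the submodule where this sum is zero.
The trace on the whole module is $1 + \tr \beta$.
We use the coordinates $F_{k} = v_{1} + \dots + v_{k}$ on the submodule, with $F_{0} = F_{t} = 0$.
The generator $\sigma_{k}$ replaces $F_{k}$ by $F_{k+1} - qF_{k} + qF_{k-1}$ and fixes the other coordinates.
By induction on $k$, the braid $\delta_{d}$ acts by
\begin{equation}
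\label{eq:delta}
F'_{k} =
\begin{cases}
F_{k+1} - q^{k}F_{1} & \text{if } 0 \leq k < d, \\
F_{k} & \text{if } k \geq d.
\end{cases}
\end{equation}
After the first $s$ factors of $\Delta = \delta_{t} \cdots \delta_{2}$, the $k$-th coordinate is $F_{k+s} - q^{k}F_{s}$ for $k \leq t-s$, and the remaining factors fix the $(t-s)$-th coordinate.
Hence $\Delta$ acts by
\begin{equation}
\label{eq:Delta}
F'_{k} = -q^{k}F_{t-k},
\end{equation}
and $\Delta^{2}$ acts as the scalar $q^{t}$.

Up to sign, $\tr\beta$ is a twisted Lefschetz number in the sense of Fried \cite{Fried83}.
Its use for detecting Nielsen--Thurston types is classical, and the next lemma is a form of known facts (see \cite{BB07, Matsuoka93}).
We include a proof.

\begin{lem}
\label{lem:types}
Let $\beta$ and $K$ be as in Theorem~\ref{thm:IK}.
If $K$ is a satellite knot with winding number $d$, then $\tr \beta \in \bbZ[q^{\pm d}]$.
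If $\beta$ is conjugate to $\delta_{t}^{n}$, then $\tr \beta = -q^{n}$.
\end{lem}
\begin{proof}
In the first case, we conjugate $\beta$ so that each of the invariant disks contains $d$ consecutive punctures and is round.
Then $\beta$ is a product of braids inside the tubes, crossings of adjacent tubes, and their inverses.
Suppose that a tube with coordinate sum $z$ passes over the next tube in a positive crossing.
Its own coordinates are multiplied by $q^{d}$, and $(1-q)q^{i-1}z$ is added to the $i$-th coordinate of the lower tube.
Hence the vectors with sum zero in every tube form an invariant submodule.
This submodule is a direct sum over the tubes, and $\beta$ permutes the summands without fixing any of them.
Its trace is therefore zero.
On the quotient, whose coordinates are the sums in the tubes, the action is the Burau action of the braid of tubes with parameter $q^{d}$.
This proves the first assertion.

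By \eqref{eq:delta}, the characteristic polynomial of $\delta_{t}$ is $\lambda^{t-1} + q\lambda^{t-2} + \dots + q^{t-1}$.
Its roots are $q\zeta$ with $\zeta^{t} = 1$ and $\zeta \neq 1$.
The second assertion follows from $\gcd(n,t)=1$.
\end{proof}

We next compute the matrix of $X_{\varepsilon}\Delta$.
Put
\[
M^{\varepsilon}_{m} = \sum_{j \in J_{\varepsilon}} \min(c_{j}, m),
\]
so that $M^{1}_{1} = \ell$ and $M^{0}_{1} = r$.
An \emph{initial segment} of $J_{\varepsilon}$ is a set $\{ j \in J_{\varepsilon} \mid \pos(j) \leq k \}$.
It is \emph{non-trivial} if $0<k<t$.
For an initial segment $B$ of $J_{1-\varepsilon}$, define
\begin{align*}
A_{m}(B) &= \{ j \in J_{\varepsilon} \mid c_{j} > m, \text{ or } c_{j} = m \text{ and } j+1 \notin B \}, \\
A^{*}_{m} &= \{ j \in J_{\varepsilon} \mid c_{j} \geq m \}, \\
z_{m}(B) &= \#\{ j \in J_{\varepsilon} \mid c_{j} < m \text{ and } j+1 \notin B \}.
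\end{align*}
The first two sets are initial segments, since they are given by $h_{j} > mt + |B|$ and $h_{j} > mt$, respectively.

\begin{lem}
\label{lem:matrix}
The braid $X_{\varepsilon}\Delta$ replaces $F_{|B|}$ by
\[
\sum_{m \geq 1} q^{t + M^{\varepsilon}_{m-1}} F_{|A^{*}_{m}|}
- \sum_{m \geq 0} q^{|B| + M^{\varepsilon}_{m} + z_{m}(B)} F_{|A_{m}(B)|}.
\]
\end{lem}
\begin{proof}
We write $n$ for $n_{\varepsilon}$.
Define $\Phi(\tau)$ for $\tau \geq 0$ by $\Phi(\tau) = 0$ for large $\tau$ and
\begin{equation}
\label{eq:Phi}
\Phi(\tau) = F_{n(\tau)} + q^{n(\tau)}\Phi(\tau + t).
\end{equation}
For $T \geq t$, consider the first moment of the sorting procedure at which all keys are at most $T$.
Let $F^{T}$ be the image of $F$ at that moment, and let $k_{T}(\tau)$ be the number of current keys greater than $\tau$.
We have $k_{T}(T-t) = n(T-t)$.
All the moves made so far are $\delta_{d}$ with $d \leq n(T-t)$, and so $F^{T}_{n(T-t)} = F_{n(T-t)}$.
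We claim that
\begin{equation}
\label{eq:window}
F^{T}_{k_{T}(\tau)} = \Phi(\tau) - q^{k_{T}(\tau)}\Phi(T) \qquad (T-t \leq \tau \leq T).
\end{equation}
For $\tau = T-t$, this is \eqref{eq:Phi}.
For large $T$, both sides vanish.

Assume \eqref{eq:window} for some $T>t$.
To prove it for $T-1$, it remains to consider $T-t \leq \tau \leq T-1$.
If $T$ is not a current key, no move is made, and \eqref{eq:window} for $\tau = T-1$ gives $\Phi(T-1) = \Phi(T)$, as required.
If $T$ is a current key, the same equation gives $F^{T}_{1} = \Phi(T-1) - q\Phi(T)$.
Put $k = k_{T-1}(\tau)$.
Then $k = k_{T}(\tau) - 1 < n(T-t)$, and \eqref{eq:delta} gives
\[
F^{T-1}_{k} = F^{T}_{k+1} - q^{k}F^{T}_{1} = \Phi(\tau) - q^{k}\Phi(T-1).
\]
This proves the claim.

For $T=t$, the keys are $1, \dots, t$, and so $k_{t}(\tau) = t - \tau$.
By \eqref{eq:window} and \eqref{eq:Delta}, the braid $X_{\varepsilon}\Delta$ replaces $F_{k}$ by $q^{t}\Phi(t) - q^{k}\Phi(k)$.
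We expand both terms by \eqref{eq:Phi} with $k = |B|$.
The formula follows from
\[
\sum_{i=1}^{m-1} n(it) = M^{\varepsilon}_{m-1}
\quad \text{and} \quad
\sum_{i=0}^{m-1} n(|B| + it) = M^{\varepsilon}_{m} + z_{m}(B). \qedhere
\]
\end{proof}

Fix $\varepsilon$ and $m \geq 0$.
We call an index $j$ \emph{high} if $j \in J_{\varepsilon}$ and $c_{j} > m$.
We call it \emph{low} if $j \in J_{\varepsilon}$ and $c_{j} < m$, or if $j \in J_{1-\varepsilon}$ and $c_{j} > 0$.
An index is \emph{marked} if it is high or low.
A marked index exists because $W$ is not a proper power.
Let $u^{\varepsilon}_{m}$ be the number of high indices for which the next marked index is low.
Then $u^{\varepsilon}_{0} = u$, and the number of high indices is $M^{\varepsilon}_{m+1} - M^{\varepsilon}_{m}$.
Put $\chi^{\varepsilon}_{m} = 1$ if there is a high index $j$ with $c_{j-1} = 0$, and $\chi^{\varepsilon}_{m} = 0$ otherwise.

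\begin{prop}
\label{prop:trace}
We have
\[
q^{-(a+b-1)t} \tr \beta_{W}
= \chi^{1}_{0}\chi^{0}_{0}\, q^{u} - \chi^{1}_{0}\, q^{\ell} - \chi^{0}_{0}\, q^{r} + \Sigma_{1} + \Sigma_{0} + E,
\]
where
\[
\Sigma_{\varepsilon} = \sum_{m \geq 1} \chi^{\varepsilon}_{m} \left( q^{M^{\varepsilon}_{m} + u^{\varepsilon}_{m}} - q^{M^{\varepsilon}_{m+1}} \right).
\]
All terms of the polynomial $E$ have degree greater than $\max(\ell, r)$, and $E=0$ if $\ell r = 0$.
\end{prop}
\begin{proof}
By \eqref{eq:braid}, the left-hand side is $q^{-t} \tr (X_{1}\Delta X_{0}\Delta)$.
We regard each term in Lemma~\ref{lem:matrix} as an arrow from $B$ to an initial segment of $J_{\varepsilon}$, weighted by its coefficient.
We call $m$ the \emph{level} of the arrow.
The arrows to $A^{*}_{m}$ are \emph{constant}, and the arrows to $A_{m}(B)$ are \emph{regular}.
The trace is the sum of the weights of the cycles $B \to A \to B$, where $A$ and $B$ are non-trivial initial segments of the two parity classes.

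We first compute the weight of a cycle of two regular arrows.
Let $m$ be the level of the arrow into $J_{\varepsilon}$, let $m'$ be the other level, and put $C = A \cup B$.
An index $j$ is counted by $z_{m}(B)$ or $z_{m'}(A)$ if and only if $j, j+1 \notin C$.
Let $z$ be the number of these indices, and let $z'$ be the number of indices with $j, j+1 \in C$.
Counting the $2t$ pairs $(j, j+1)$ gives $2t = 2|C| - z' + z$.
Hence the weight is $q^{e}$, where
\begin{equation}
\label{eq:regular}
e = |C| + z + M^{\varepsilon}_{m} + M^{1-\varepsilon}_{m'} = t + M^{\varepsilon}_{m} + M^{1-\varepsilon}_{m'} + \frac{z+z'}{2}.
\end{equation}

Suppose that both levels of a cycle are positive.
Since $A$ and $B$ are non-empty, we have $\ell, r > 0$.
If both arrows are constant, the weight has degree at least $2t$.
If only the arrow into $A \subset J_{\varepsilon}$ is constant, then $M^{\varepsilon}_{m-1} + |A| = M^{\varepsilon}_{m}$, and so the degree is at least $t + \ell + r$.
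If both are regular, the same bound follows from \eqref{eq:regular}.
These cycles contribute $q^{t}E$.

In every remaining cycle, one arrow is regular of level zero.
Let it be the arrow from $A \subset J_{\varepsilon}$ to $B \subset J_{1-\varepsilon}$.

Suppose that the other arrow is constant of level $m+1$, where $m \geq 0$.
Then $A$ is the set of high indices, and
\[
B = \{ j \in J_{1-\varepsilon} \mid c_{j} > 0 \text{ or } c_{j+1} \leq m \}.
\]
Since some index in $J_{\varepsilon}$ has excess zero, we have $A \neq J_{\varepsilon}$ and $B \neq \emptyset$.
Both segments are therefore non-trivial exactly when $\chi^{\varepsilon}_{m} = 1$.
The contribution is $-\chi^{\varepsilon}_{m} q^{t + M^{\varepsilon}_{m+1}}$.

Suppose that the other arrow is regular of level $m \geq 0$.
The equations $A = A_{m}(B)$ and $B = A_{0}(A)$ prescribe whether each marked index belongs to $C$.
For an unmarked index $j$, they say that $j \in C$ if and only if $j+1 \notin C$.
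Hence they have exactly one solution in subsets:
\begin{itemize}
\item $j \in J_{\varepsilon}$ belongs to $A$ if the first marked index among $j, j+1, \dots$ is high;
\item $j \in J_{1-\varepsilon}$ belongs to $B$ if the first marked index among $j, j+1, \dots$ is low.
\end{itemize}
These subsets are initial segments.
Indeed, suppose that $j \succ j'$, $j \notin C$, and $j' \in C$.
Then $c_{j} \geq c_{j'}$, which forces both indices to be unmarked.
Thus $j'+1 \succ j+1$, $j'+1 \notin C$, and $j+1 \in C$.
Repeating this argument shows that no index is marked, a contradiction.

We have $B \neq J_{1-\varepsilon}$ if and only if $\chi^{\varepsilon}_{m} = 1$, and in that case $A \neq \emptyset$.
The condition $A \neq J_{\varepsilon}$ always holds for $m \geq 1$, and it is equivalent to $\chi^{1-\varepsilon}_{0} = 1$ for $m=0$.
When it holds, a low index exists, and this index or its predecessor belongs to $B$.
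Finally, $z+z'$ is the number of changes between high and low in the cyclic sequence of marked indices, which is $2u^{\varepsilon}_{m}$.
By \eqref{eq:regular}, the contribution is $\chi^{\varepsilon}_{m} q^{t + M^{\varepsilon}_{m} + u^{\varepsilon}_{m}}$ for $m \geq 1$.
For $m=0$, the two choices of $\varepsilon$ describe the same cycle, which contributes $\chi^{1}_{0}\chi^{0}_{0}q^{t+u}$.
Adding the contributions gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $f$ be the polynomial in Proposition~\ref{prop:trace}.
If $m \geq 1$ and $\chi^{\varepsilon}_{m} = 1$, both high and low indices exist, and so $u^{\varepsilon}_{m} \geq 1$.
Hence all terms of $\Sigma_{1}$ have degree greater than $\ell$, and all terms of $\Sigma_{0}$ have degree greater than $r$.
If $u < \ell$, there is a long $L$-run for which the preceding long run is also an $L$-run, and so $\chi^{1}_{0} = 1$.
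Similarly, $u<r$ implies $\chi^{0}_{0} = 1$.

Suppose that $u < \min(\ell, r)$.
Then the coefficient of $q^{u}$ in $f$ is $1$, and the coefficient of $q^{\min(\ell, r)}$ is $-1$ or $-2$.

Suppose that $u = \min(\ell, r)$.
We show that the lowest term of $f$ is $-q^{\max(\ell, r)}$.
Since the formula is symmetric, we may assume $u = \ell \leq r$.
Then the next long run after each long $L$-run is an $R$-run.
Hence $u^{1}_{m} = M^{1}_{m+1} - M^{1}_{m}$ for all $m$, and $\Sigma_{1} = 0$.
If $\ell < r$, then $\chi^{0}_{0} = 1$, and the first three terms of the formula add up to $-q^{r}$.
If $\ell = r$, they add up to $(\chi^{1}_{0}\chi^{0}_{0} - \chi^{1}_{0} - \chi^{0}_{0})q^{r}$.
This is again $-q^{r}$, because some long run immediately follows a run that is not long.

If $K_{W}$ is a satellite knot with winding number $d$, then $d \geq 2$ divides $t$.
By Lemma~\ref{lem:types}, it also divides the degree of every non-zero term of $f$, and so it divides $g$.
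If $K_{W}$ is a torus knot, then $\beta_{W}$ is conjugate to some $\delta_{t}^{n}$, and $f = -q^{n - (a+b-1)t}$.
This excludes $u < \min(\ell, r)$ and gives $n = (a+b-1)t + \max(\ell, r)$.
\end{proof}

When all $R$-runs have the same length, Proposition~\ref{prop:trace} gives the entire trace.

\begin{cor}
\label{cor:constant}
Suppose that all $R$-runs of $W$ have the same length, and that the number of shortest $L$-runs is coprime to $t$.
Then $K_{W}$ is not a satellite knot.
It is hyperbolic if, for some $k>a$, two $L$-runs longer than $k$ occur with no $L$-run shorter than $k$ between them.
\end{cor}
\begin{proof}
We have $r = u = 0$ and $g = \gcd(t, \ell) = 1$, which gives the first assertion.
For $m = k-a$, the additional hypothesis implies $\chi^{1}_{m} = 1$ and $M^{1}_{m} < M^{1}_{m} + u^{1}_{m} < M^{1}_{m+1}$.
Every negative term in Proposition~\ref{prop:trace} has degree $M^{1}_{i}$ for some $i$.
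Hence the trace has a positive coefficient, and $K_{W}$ is not a torus knot.
\end{proof}

\section{Words in two syllables}
\label{section:two}

We now combine Theorem~\ref{thm:general} with Lemma~\ref{lem:linking}.
A word in two syllables with coprime multiplicities is not a proper power, so it is a Lorenz word.

\begin{thm}
\label{thm:two}
Let $W$ be a word in two distinct syllables with coprime positive multiplicities.
Then $K_{W}$ is a torus knot in the following cases, and it is hyperbolic in all other cases:
\begin{enumerate}
\item $t=2$;
\item one syllable is obtained from the other by adding one letter, and $W$ is balanced;
\item $W = L^{x}R^{y}(L^{x'}R^{y'})^{t-1}$ with $\max(x'-x,0) + \max(y'-y,0) \leq 1$.
\end{enumerate}
\end{thm}

A word in which one of the two syllables occurs only once is balanced.
Hence the conjecture of Gomes, Franco, and Silva follows.

\begin{cor}
\label{cor:gfs}
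Let $W$ be obtained by permuting the syllables in the standard word of a torus knot.
If $W$ is not a cyclic permutation of that word, then $K_{W}$ is hyperbolic.
\end{cor}

Exchanging the letters $L$ and $R$ exchanges $X_{1}$ and $X_{0}$ in \eqref{eq:braid}, and so it preserves the conjugacy class of $\beta_{W}$.
If all runs of one letter have the same length, we may therefore assume that this letter is $R$.

\begin{lem}
\label{lem:balanced}
Let $W$ consist of $p$ copies of $L^{a+1}R^{b}$ and $t-p$ copies of $L^{a}R^{b}$, where $\gcd(p,t)=1$.
Then $K_{W}$ is a torus knot if and only if $W$ is balanced.
\end{lem}
\begin{proof}
We have $X_{0} = 1$ and $\beta_{W} = \Delta^{2(a+b-1)}X_{1}$.
This braid is unchanged if $(a,b)$ is replaced by $(a+b-1, 1)$.
Hence a balanced word has the same braid as the standard word of a torus knot.

Conversely, suppose that $K_{W}$ is a torus knot.
By the proof of Theorem~\ref{thm:general}, the braid $X_{1}$ is conjugate to $\delta_{t}^{p}$.
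It is also a product of $p$ braids $\delta_{d}$ with $d \leq t$.
Comparing exponent sums, we obtain $X_{1} = \delta_{t}^{p}$.
Hence $\pos(j+2) \equiv \pos(j) - p \pmod{t}$ for odd $j$.
The long $L$-runs have ranks $1, \dots, p$.
Thus the residue of $p - \pos(j)$ increases by $p$ from each syllable to the next, and it lies in $\{0, \dots, p-1\}$ exactly when the run $j$ is long.
Therefore $W$ is balanced.
\end{proof}

\begin{lem}
\label{lem:single}
The words in case \textup{(3)} of Theorem~\ref{thm:two} represent torus knots.
\end{lem}
\begin{proof}
Let $L^{x}$ and $R^{y}$ be the runs $1$ and $2$.

Suppose that $x \geq x'$ and $y \geq y'$.
If $x = x'$, start with the balanced word for which $y = y'+1$.
Its run $2$ has rank one, and Lemma~\ref{lem:lengthen} applies.
If $x > x'$, start with the balanced word for which $(x,y) = (x'+1, y')$.
By \eqref{eq:order}, its odd runs are ordered as $1 \succ 2t-1 \succ \dots \succ 5 \succ 3$.
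Hence the runs $1$ and $2$ both have rank one, and we can lengthen both by Lemma~\ref{lem:lengthen}.

Suppose that $y' = y+1$ and $x \geq x'$.
For $x = x'$, the word is balanced, and the run $2$ has rank $t$.
Hence the run $1$ has rank one, and Lemma~\ref{lem:lengthen} applies again.

Finally, suppose that $x' = x+1$ and $y \geq y'$.
For $y = y'$, the word is balanced.
For $y > y'$, the orders are
\[
3 \succ 5 \succ \dots \succ 2t-1 \succ 1
\quad \text{and} \quad
2 \succ 2t \succ 2t-2 \succ \dots \succ 4.
\]
The keys of the odd runs are $2t, 2t-1, \dots, t+2$ and $1$, which gives $X_{1} = \delta_{t-1}^{t-1}$.
The keys of the even runs are $c_{2}t+1$ and $t, t-1, \dots, 2$, which gives $X_{0} = \delta_{t}$.
By the standard identity $\Delta^{2} = \delta_{t-1}^{t-1}(\sigma_{t-1} \cdots \sigma_{1})\delta_{t}$, we obtain
\[
\beta_{W} = \Delta^{2(a+b-1)} \delta_{t-1}^{t-1} (\sigma_{t-1} \cdots \sigma_{1}) = \delta_{t}^{(a+b)t-1}. \qedhere
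\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The listed words represent torus knots by Lemmas~\ref{lem:balanced} and \ref{lem:single} and the fact that $B_{2}$ is cyclic.

We name the two syllables $P$ and $S$, and write $p$ for the multiplicity of $P$.
Let $e_{P}$ and $e_{S}$ be the sums of the excesses of the two runs in $P$ and in $S$.
There are two possibilities.
\begin{itemize}
\item[(A)] Both runs of one syllable are at least as long as the corresponding runs of the other.
Let $P$ be the longer syllable.
Then $e_{P} \geq 1$ and $e_{S} = 0$.
We have $u = \min(\ell, r)$ and $\max(\ell, r) = p$.
\item[(B)] One syllable has the longer $L$-run, and the other has the longer $R$-run.
Choose $P$ so that $p \leq t-p$.
Then $e_{P}, e_{S} \geq 1$ and $\{\ell, r\} = \{p, t-p\}$.
\end{itemize}
In both cases, $g$ divides $\gcd(p,t) = 1$.
Hence $K_{W}$ is not a satellite knot by Theorem~\ref{thm:general}.

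It remains to show that $W$ is listed if $t \geq 3$ and $K_{W}$ is a torus knot.
For $0<h<t$, consider the $t$ ordered pairs formed by the $i$-th and $(i+h)$-th syllables.
Let $D$ be the number of pairs $(P,S)$.
There are also $D$ pairs $(S,P)$, and there are $p-D$ pairs $(P,P)$ and $t-p-D$ pairs $(S,S)$.
By Lemma~\ref{lem:linking} and the value of $n$ found in the proof of Theorem~\ref{thm:general},
\begin{equation}
\label{eq:two}
e_{P}(p-D) + e_{S}(t-p-D) + \frac{V(h)}{2} = \max(\ell, r).
\end{equation}

Suppose that $p \geq 2$.
Let $h$ be the least cyclic distance between two occurrences of $P$.
Then $p - D \geq 1$.
Since $p$ does not divide $t$, the occurrences of $P$ split into maximal progressions $i, i+h, \dots, i'$, none of which closes up around the word.
Such a progression gives a pair $(S,P)$ at $i-h$ and a pair $(P,S)$ at $i'$.
By the choice of $h$, the next progression begins after $i'+h$.
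Hence the pairs $(S,P)$ and $(P,S)$ alternate.
The first non-zero signs $s_{j}$ given by these two kinds of pairs are opposite, and so $V(h) \geq 2D$.

In case (B), the left-hand side of \eqref{eq:two} is then at least $(p-D) + (t-p)$.
This exceeds $t-p$, a contradiction.
In case (A), we obtain $e_{P}(p-D) + D \leq p$, and so $e_{P} = 1$.
By Lemma~\ref{lem:balanced}, the word $W$ is in case (2).

Suppose that $p=1$.
In case (A), the word $W$ is in case (3).
In case (B), we have $D=1$ and $V(h) = 2$ for every $h$.
Then \eqref{eq:two} becomes $e_{S}(t-2) + 1 = t-1$.
Since $t \geq 3$, we obtain $e_{S} = 1$, and $W$ is again in case (3).
\end{proof}

The multiplicities have to be coprime in Theorem~\ref{thm:two}.
For $W = L^{2}RL^{2}RLRLR$, the keys of the odd runs are $7, 5, 2, 4$, and so $\beta_{W} = \Delta^{2}\delta_{3}\delta_{4}$.
This braid is conjugate to $\Delta^{2}\delta_{4}\delta_{3} = \Delta^{2}\sigma_{1}(\sigma_{2}\sigma_{1}\sigma_{3}\sigma_{2})$, whose closure is a two-strand cable of the trefoil.
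Here the winding number equals $g = 2$, so the bound in Theorem~\ref{thm:general} is attained.

\section{Further questions}
\label{section:question}

\subsection{Torus knots}

Theorem~\ref{thm:general} and Lemma~\ref{lem:linking} give necessary conditions for $K_{W}$ to be a torus knot that involve only the lengths of runs.
We do not know whether they are sufficient.

\begin{ques}
Suppose that $u = \min(\ell, r)$, $\gcd(t, \max(\ell, r)) = 1$, and
\[
\sum_{j} \min(c_{j}, c_{j+2h}) + \frac{V(h)}{2} = \max(\ell, r)
\]
for every $0<h<t$.
Is $K_{W}$ a torus knot?
\end{ques}

\subsection{Satellite knots}

When $g>1$, Theorem~\ref{thm:general} restricts the winding number but does not decide whether a companion torus exists.
In particular, it does not settle the conjecture of de Paiva and Purcell \cite{dPP21} that the companion and the pattern of a satellite Lorenz knot are Lorenz knots.
The trace of $\beta_{W}$ is only one coefficient of its Burau characteristic polynomial.

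\begin{ques}
Does the Burau characteristic polynomial of $\beta_{W}$ determine whether $K_{W}$ is a satellite knot?
\end{ques}

\end{document}
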